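\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerclaim}{Claim}
\newenvironment{clm}[1]{\renewcommand\theinnerclaim{#1}\innerclaim}{\endinnerclaim}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}
\title{A chromatic density threshold for excluding a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{$(\eps,\chi)$-dense} if the nonneighbours of each vertex carry less than an $\eps$-fraction of its chromatic number. Nguyen and Oum asked whether graphs with no induced $k$-vertex path $P_k$ always have such an induced subgraph with linear chromatic number. This was open for every $k\ge5$. We show that the behaviour changes sharply between $k=5$ and $k=6$. For every fixed $\eps\in(0,1)$:
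\begin{enumerate}
\item there are $P_6$-free graphs $G$ of arbitrarily large chromatic number whose $(\eps,\chi)$-dense induced subgraphs all have chromatic number $O(\sqrt{\chi(G)})$; and
\item every $P_5$-free graph $G$ has an $(\eps,\chi)$-dense induced subgraph with chromatic number $\Omega(\chi(G)/\log\chi(G))$.
\end{enumerate}
Thus the answer is negative for all $k\ge6$, and positive up to a logarithmic factor for $k=5$. For the fractional chromatic number we remove the logarithm, so that the answer is positive if and only if $k\le5$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All graphs are finite and simple, and have at least one vertex. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $\chi$ for the chromatic number, $\chi_f$ for the fractional chromatic number, and $P_k$ for the path on $k$ vertices.

Let $\mu\in\{\chi,\chi_f\}$ and $\eps>0$. A graph $F$ is \emph{$(\eps,\mu)$-dense} if $\mu(F\setminus N[v])<\eps\mu(F)$ for every vertex $v$, where $N[v]$ is the closed neighbourhood of $v$ and $\mu(\emptyset)=0$. A hereditary class is \emph{$\mu$-dense} if for each $\eps>0$ there is $\delta>0$ such that each graph $G$ in the class has an $(\eps,\mu)$-dense induced subgraph $F$ with $\mu(F)\ge\delta\mu(G)$. This is a chromatic analogue of the dense outcome in R\"odl's theorem~\cite{Rodl}. For $\mu=\chi$ the notion comes from Nguyen's proof~\cite{N25} that $P_5$-free graphs are polynomially $\chi$-bounded.

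Nguyen and Oum~\cite{NO} observed that in a $\chi$-dense class, excluding a complete multipartite graph forces the chromatic number to be at most a constant times a Ramsey number. They asked which $\chi$-bounded classes are $\chi$-dense, and singled out the $P_k$-free classes, leaving even the case $k=5$ undecided. These classes are well behaved in several other ways:
\begin{itemize}
\item They are $\chi$-bounded, by a theorem of Gy\'arf\'as~\cite{Gy}, and a quasi-polynomial bound is now available~\cite{QP}.
\item They are polynomially $\chi$-bounded for $k=5$ by~\cite{N25}, and for $k\le7$ by a recent result of Huang and Zhou~\cite{HZ}.
\item They have the Erd\H os--Hajnal property, as shown by Nguyen, Scott, and Seymour~\cite{NSS} for $k=5$, and by Huang, Zhou, and Zhou~\cite{HZZ} and Nguyen~\cite{N26} for all $k$.
\item They satisfy the Ramsey-type bounds that $\chi$-density would imply~\cite{NO}.
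\end{itemize}

Nevertheless, our first result shows that $\chi$-density fails by a polynomial factor for every $k\ge6$.

\begin{theorem}\label{thm:p6}
For every integer $n\ge1$ there is a $P_6$-free graph $G$ with $\chi(G)\ge\chi_f(G)\ge n^2/2$ such that, for all $\eps\in(0,1)$ and $\mu\in\{\chi,\chi_f\}$, every $(\eps,\mu)$-dense induced subgraph $F$ of $G$ satisfies $\mu(F)\le 2n/(1-\eps)$.
\end{theorem}

In particular, a class can be polynomially $\chi$-bounded and satisfy all the Ramsey-type bounds of~\cite{NO} without being $\chi$-dense. Our second result says that nothing of the kind happens for $P_5$.

\begin{theorem}\label{thm:p5}
For every $\eps>0$ there exists $\delta>0$ such that every $P_5$-free graph $G$ with $\chi(G)\ge2$ has an $(\eps,\chi)$-dense induced subgraph $F$ with
\[\chi(F)\ge\frac{\delta\,\chi(G)}{\log\chi(G)}.\]
\end{theorem}

We have not been able to remove the logarithm, so the exact question for $P_5$ and $\chi$ remains open. For $\chi_f$ we can remove it, and the answer is then complete.

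\begin{theorem}\label{thm:frac}
The $P_k$-free class is $\chi_f$-dense if and only if $k\le5$.
\end{theorem}

The logarithm also disappears when $P_5$ is replaced by the two-edge matching $2K_2$.

\begin{theorem}\label{thm:2k2}
The $2K_2$-free class is $\chi$-dense.
\end{theorem}

Finally, the construction behind Theorem~\ref{thm:p6} rules out most other excluded graphs. Let $T(p,q,r)$ be the tree obtained from a path $a\text-b\text-c$ by attaching $p$ leaves to $a$, $q$ leaves to $b$, and $r$ leaves to $c$.

\begin{theorem}\label{thm:forests}
If the $H$-free class is $\chi$-dense or $\chi_f$-dense, then for some $t$, each component of $H$ is an induced subgraph of $T(t,0,t)$ or of $T(t,t,1)$.
\end{theorem}

Both directions turn on the same phenomenon. A set with small chromatic number may receive many colours, and these colours are then unavailable to any subgraph complete to it. In $P_6$-free graphs this waste can be forced, and repeating it makes the chromatic number grow without creating dense subgraphs. In $P_5$-free graphs the waste can be controlled. For $\chi_f$ we do this by linear programming duality. For $\chi$ we use a theorem of Jiang, Munagala, and Wang~\cite{JMW} on stable committees, with colour classes as the voters.

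Section~\ref{sec:constructions} proves Theorems~\ref{thm:p6} and~\ref{thm:forests}. Section~\ref{sec:main} derives the positive results from two lemmas, which are proved in Sections~\ref{sec:pure} and~\ref{sec:nested}.

\subsection*{Notation}
Logarithms have base two. Throughout, $\mu$ is either $\chi$ or $\chi_f$, and we put
\[L(x):=\begin{cases}\log(4x)&\text{if }\mu=\chi,\\ 1&\text{if }\mu=\chi_f.\end{cases}\]
We identify vertex sets with the subgraphs they induce, and $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$. Two disjoint sets are \emph{complete} if all edges between them are present, \emph{anticomplete} if none is, and form a \emph{pure pair} in either case. A vertex outside $A$ is \emph{mixed} on $A$ if it has both a neighbour and a nonneighbour in $A$, and $A$ is a \emph{module} if no vertex is mixed on it. An \emph{anticomponent} is a component of the complement. We use without comment that $\mu$ is monotone and subadditive, that $\mu(A\cup B)=\mu(A)+\mu(B)$ when $A,B$ are complete, and that $\mu(A\cup B)=\max(\mu(A),\mu(B))$ when they are anticomplete. By duality, $\chi_f(G)$ is the largest total of a nonnegative vertex weighting in which every stable set has weight at most one.

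\section{Graphs with no high-chromatic dense subgraph}\label{sec:constructions}

In this section we prove Theorems~\ref{thm:p6} and~\ref{thm:forests}. Let $J$ be a graph whose vertex set is partitioned into a nonempty stable set $X$ and a nonempty set $K$. Let $J^0$ be the one-vertex graph. For $d\ge1$, obtain $J^d$ from $J$ by replacing each $x\in X$ with a copy of $J^{d-1}$ that is complete to $N_J(x)$ and has no other outside neighbours. The following lemma compares the growth of $J^d$ with that of its dense subgraphs.

\begin{lemma}\label{lem:iterate}
Suppose that $\chi(N_J(x))\le a$ for all $x\in X$. Let $w\colon K\to\mathbb R_{\ge0}$ be such that every stable set $I\subseteq K$ meets $N_J(x)$ for at least $w(I)\abs X$ vertices $x\in X$. Then for all $d\ge0$ and $\eps\in(0,1)$:
\begin{enumerate}
\item $\chi_f(J^d)\ge d\cdot w(K)$; and
\item every $(\eps,\mu)$-dense induced subgraph $F$ of $J^d$ satisfies $\mu(F)\le(da+\chi(K))/(1-\eps)$.
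\end{enumerate}
\end{lemma}

\begin{proof}
Give $J^0$ weight zero. For $d\ge1$, weight $J^d$ by using $w$ on $K$, and $1/\abs X$ times the weighting of $J^{d-1}$ on each copy. The total is $d\cdot w(K)$. A stable set whose intersection with $K$ is $I$ meets at most $(1-w(I))\abs X$ of the copies, so by induction it has weight at most one. This gives the first statement.

For the second, consider all the copies of $J^0,\ldots,J^d$ that arise in the recursive construction of $J^d$. Choose such a copy $B$ of some $J^j$ with $\mu(F\cap B)\ge\eps\mu(F)$ and with $j$ minimal. The smaller copies substituted into $B$ are pairwise anticomplete, so minimality gives $\mu(F\cap B)\le\chi(K)+\eps\mu(F)$; this also holds if $j=0$. Since $F$ is dense, every vertex of $F\setminus B$ lies in $N(B)$. The set $N(B)$ is a union of $d-j$ sets of the form $N_J(x)$, so $\chi(N(B))\le da$. Hence $\mu(F)\le da+\chi(K)+\eps\mu(F)$. This proves Lemma~\ref{lem:iterate}.
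\end{proof}

Suppose that a tree $T$ with at least four vertices is an induced subgraph of $J^d$, with $d$ minimal. Then each copy of $J^{d-1}$ meets $T$ in a proper module of $T$. Such a module either has at most one vertex or consists of leaves with a common neighbour. Thus if no two leaves of $T$ have a common neighbour, $T$ is an induced subgraph of $J$.

\begin{proof}[Proof of Theorem~\ref{thm:p6}]
Let $K$ be the set of cells of an $n\times n$ board, two cells being adjacent if they share neither a row nor a column. Let $X$ consist of the $2n$ rows and columns, each adjacent to its own cells. Call the resulting graph $J$.

The vertices anticomplete to an edge between cells $(i,j)$ and $(i',j')$ are the cells $(i,j')$ and $(i',j)$, together with rows and columns containing neither of them. The vertices anticomplete to the edge between $(i,j)$ and row $i$ are the other cells of column $j$, the other rows, and the other columns. Edges at columns are symmetric. In every case these vertices induce a graph of maximum degree at most one. So no edge of $J$ is anticomplete to an induced $P_3$. Hence $J$ is $P_6$-free, and so is $G:=J^n$.

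Each $N_J(x)$ is stable, and $\chi(K)\le n$. A stable set $I\subseteq K$ lies in a row or a column, and so meets $\abs I$ columns or $\abs I$ rows. Thus Lemma~\ref{lem:iterate} applies with $a=1$ and $w\equiv1/(2n)$, for which $w(K)=n/2$. This proves Theorem~\ref{thm:p6}.
\end{proof}

For Theorem~\ref{thm:forests} we need a second choice of $J$. It is a high-girth version of the binary tree example familiar from online set cover (compare~\cite{AAABN}). Let $S$ be the tree obtained from $K_{1,3}$ by subdividing each edge once.

\begin{lemma}\label{lem:second}
The class of graphs that are both $S$-free and $T(2,1,2)$-free is not $\mu$-dense.
\end{lemma}

\begin{proof}
Take a complete binary tree of height $h\ge1$, and form the incidence graph between its nodes and its root-to-leaf paths, which we call \emph{branches}. Every finite connected graph has finite covering graphs of arbitrarily large girth, because free groups are residually finite. Take a cover of this incidence graph with girth greater than eight, and let $a$ be its number of sheets. Call the vertices over nodes \emph{points} and the vertices over branches \emph{lines}. The $a$ lines over a branch partition the points over its nodes, and each has one point over each of these nodes.

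Let $K$ be the set of points, two being adjacent if they are not collinear. Let $X$ be the set of branches, each adjacent to all points over its nodes. This defines $J$, and $\chi(N_J(x))\le a$ for all $x\in X$. We have the following:
\begin{enumerate}[label=(\roman*)]
\item A point not on a line is collinear with at most one point of that line.
\item $K$ is $2K_2$-free.
\item $J$ has no two anticomplete edges that both meet $X$.
\end{enumerate}
The first two follow from the girth condition. The third holds because collinear points lie over comparable nodes, so their neighbourhoods in $X$ are comparable by inclusion. By (ii) and (iii), $J$ has no three pairwise anticomplete edges. Hence $J$ is $S$-free, and so is every $J^d$.

\begin{clm}{\ref*{lem:second}.1}
Every $J^d$ is $T(2,1,2)$-free.
\end{clm}
\begin{subproof}
Suppose not, with $d$ minimal. Let the copy consist of a path $u\text-v\text-z$ with leaves $u_1,u_2$ at $u$, a leaf $v_1$ at $v$, and leaves $z_1,z_2$ at $z$. Call its vertices outside $K$ \emph{deep}. Two deep vertices in the same copy of $J^{d-1}$ are leaves with a common neighbour, so deep vertices are pairwise nonadjacent. By (iii), one of the stars $\{u,u_1,u_2\}$ and $\{z,z_1,z_2\}$ has no deep vertex; say the first.

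Let $\ell$ be the line through $u_1,u_2$; it does not contain $u$. By (i), every point nonadjacent to both $u_1$ and $u_2$ lies on $\ell$, and at most one point of $\ell$ is nonadjacent to $u$. So at most one of $v_1,z,z_1,z_2$ is a point. If $v$ is deep, then $v_1$ and $z$ are both points, which is impossible. Thus $v$ is a point of $\ell$. Its neighbour $z$ cannot lie on $\ell$, and so is deep. But then $z_1,z_2$ are both points, a contradiction.
\end{subproof}

Give weight $w=2^{-i-1}$ to each point over a node of depth $i$, so that $w(K)=a(h+1)/2$. By (i), a nonempty stable set $I\subseteq K$ lies on a line. If its least depth is $i$, then $w(I)\le2^{-i}$, and $I$ meets $N_J(x)$ for at least $2^{-i}\abs X$ branches $x$. Now apply Lemma~\ref{lem:iterate} with $d\ge\chi(K)$. Every $(\frac12,\mu)$-dense induced subgraph $F$ of $J^d$ satisfies $\mu(F)\le4da\le8\mu(J^d)/(h+1)$. Since $h$ is arbitrary, this proves Lemma~\ref{lem:second}.
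\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
A triangle-free $(\frac12,\mu)$-dense graph $F$ satisfies $\mu(F)\le1+\max(1,\mu(F)/2)$, so $\mu(F)\le2$. Since there are graphs with arbitrarily large girth and fractional chromatic number~\cite{Erdos}, $H$ must be a forest. By Theorem~\ref{thm:p6} and Lemma~\ref{lem:second}, $H$ contains none of $P_6$, $S$, and $T(2,1,2)$. A $P_6$-free tree has a vertex within distance two of all others. If the tree is also $S$-free, then at most two neighbours of that vertex are not leaves. So each component of $H$ is an induced subgraph of some $T(p,q,r)$, and as $T(2,1,2)$ is excluded, we may take $q=0$ or $\min(p,r)\le1$. This proves Theorem~\ref{thm:forests}.
\end{proof}

\section{Dense subgraphs or complete pairs in $P_5$-free graphs}\label{sec:main}

The positive results come from the following dichotomy.

\begin{theorem}\label{thm:key}
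For every $\eps\in(0,1)$ there exists $\eta\in(0,1)$ such that every $P_5$-free graph $G$ contains either:
\begin{itemize}
\item an $(\eps,\mu)$-dense induced subgraph $F$ with $\mu(F)\ge\eta\mu(G)/L(\mu(G))$; or
\item a complete pair $A,B$ with $\mu(A),\mu(B)\ge\eta\mu(G)$.
\end{itemize}
\end{theorem}

To use the second outcome we need a simple observation.

\begin{lemma}\label{lem:trim}
Let $m>2/\eps$, and let $A_1,\ldots,A_m$ be nonempty and pairwise complete, with $\mu(A_i)\ge t$ for all $i$. Then their union contains an $(\eps,\mu)$-dense induced subgraph $F$ with $\mu(F)\ge mt$.
\end{lemma}

\begin{proof}
We may assume that $t\ge1$. Shrink each $A_i$ to a minimal set with $\mu(A_i)\ge t$; then $\mu(A_i)\le t+1\le2t$. Their union $F$ has $\mu(F)\ge mt$. The nonneighbours of any vertex of $F$ lie in a single $A_i$, and $2t<\eps mt$. This proves Lemma~\ref{lem:trim}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:p5} and~\ref{thm:frac}, assuming Theorem~\ref{thm:key}]
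We may assume that $\eps<1$. Let $m:=\lfloor2/\eps\rfloor+1$, let $G$ be $P_5$-free, and let $B_0:=V(G)$. For $i=1,\ldots,m$, apply Theorem~\ref{thm:key} to $B_{i-1}$. Stop if the first outcome holds, and otherwise let $A_i,B_i$ be the complete pair. If we never stop, apply Lemma~\ref{lem:trim} to $A_1,\ldots,A_m$. Either way we obtain an $(\eps,\mu)$-dense induced subgraph $F$ with $\mu(F)\ge\eta^m\mu(G)/L(\mu(G))$. For $\mu=\chi$ this proves Theorem~\ref{thm:p5}. For $\mu=\chi_f$, together with Theorem~\ref{thm:p6}, it proves Theorem~\ref{thm:frac}.
\end{proof}

Theorem~\ref{thm:key} rests on two lemmas. The first, proved in Section~\ref{sec:pure}, finds a dense subgraph when there is no high-chromatic pure pair. The alternative between dense subgraphs and pure pairs is part of Nguyen's framework~\cite{N25}. We need the following additive form, for both $\chi$ and $\chi_f$.

\begin{lemma}\label{lem:pure}
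Let $s\ge1$, and let $G$ be a $P_5$-free graph with no pure pair $A,B$ such that $\mu(A),\mu(B)>s$. Then the set of vertices $v$ with $\mu(G\setminus N[v])>7s$ has $\mu$ at most $4s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:2k2}, assuming Lemma~\ref{lem:pure}]
Let $\eps\in(0,1)$, let $G$ be $2K_2$-free, and put $s:=\eps\chi(G)/12$. If $s<1$, then a single vertex is a dense subgraph with chromatic number greater than $s$. Otherwise $G$ has no anticomplete pair with both chromatic numbers greater than $s$. So either $G$ has such a complete pair, or deleting the set in Lemma~\ref{lem:pure} leaves an $(\eps,\chi)$-dense graph with chromatic number at least $\frac23\chi(G)$. Thus Theorem~\ref{thm:key} holds for $G$ with $L$ replaced by $1$, and the iteration above applies. This proves Theorem~\ref{thm:2k2}.
\end{proof}

The main work is to get rid of anticomplete pairs, and this is the purpose of the second lemma. Let $\cP$ be a family of pairwise anticomplete connected sets in a graph $F$, with $N(P)\ne\emptyset$ for all $P\in\cP$. Put
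\[Z:=\bigcup_{P\in\cP}N(P),\qquad R:=V(F)\setminus\Bigl(Z\cup\bigcup\cP\Bigr),\]
and for $u\in Z$ let $W(u):=\{P\in\cP:u\in N(P)\}$. We call $\cP$ \emph{nested} if $W(u)$ and $W(v)$ are comparable by inclusion for all nonadjacent $u,v\in Z$. The next lemma, proved in Section~\ref{sec:nested}, says that the sets $N(P)$ then waste few colours.

\begin{lemma}\label{lem:nested}
Let $\cP$ be a nested family in a $P_5$-free graph $F$. Then either:
\begin{itemize}
\item $\mu(F)\le\mu(R)+2\mu(Z)$; or
\item $\mu(F)\le\mu(P)+128c\cdot L(\mu(F)/c)$ for some $P\in\cP$, where $c=\mu(N(P))$.
\end{itemize}
\end{lemma}

To deduce Theorem~\ref{thm:key}, we pass to a subgraph in which the second outcome is impossible, and there choose $\cP$ so that neither $R$ nor $Z$ contains a high-chromatic anticomplete pair.

\begin{proof}[Proof of Theorem~\ref{thm:key}, assuming Lemmas~\ref{lem:pure} and~\ref{lem:nested}]
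Let $m:=\lfloor2/\eps\rfloor+1$, and choose $\eta\in(0,\eps/200]$ with
\[257\eta\,(m\log(4/\eta)+1)\le\tfrac12.\]
Let $\gamma:=\mu(G)$ and $s:=\eta\gamma$, and suppose that neither outcome holds. Let $\sigma\ge1$ be the largest value of $\mu$ on an $(\eps,\mu)$-dense induced subgraph of $G$. Then $\sigma L(\gamma)<s$, and in particular $s>1$. Define
\[\varphi(x):=257x\cdot L(\gamma/x),\]
which is increasing on $[1,\gamma]$.

Choose $j\ge0$ and nonempty, pairwise complete sets $F,Y_1,\ldots,Y_j$ with $\mu(F)>s$, so as to maximise
\[\mu(F)+\sum_{i=1}^j\varphi(\mu(Y_i)).\]
The choice $F=V(G)$, $j=0$ shows that the maximum is at least $\gamma$. By passing to a component, we may assume that $F$ is connected.

\begin{clm}{\ref*{thm:key}.1}\label{clm:half}
$\mu(F)\ge\gamma/2$.
\end{clm}
\begin{subproof}
Each $Y_i$ is complete to $F$, so $\mu(Y_i)\le s$. By Lemma~\ref{lem:trim}, fewer than $m$ of the sets $Y_i$ have $\mu(Y_i)>\eps\sigma$. The values $\mu(Y_i)$ of the others sum to at most $\sigma$, since otherwise their union would be dense with $\mu$ greater than $\sigma$. Hence
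\[\sum_{i=1}^j\varphi(\mu(Y_i))\le m\varphi(s)+257\sigma L(\gamma)\le257s\,(m\log(4/\eta)+1)\le\gamma/2.\qedhere\]
\end{subproof}

From now on we work inside $F$. For $P\subseteq F$, let $Y(P)$ be the set of vertices of $F\setminus P$ that are complete to $P$. A \emph{piece} is a connected set $P$ with
\[\mu(P)>s\qquad\text{and}\qquad0<\mu(N(P))\le2\mu(Y(P)).\]
Let $P$ be a piece, and let $y:=\mu(Y(P))$ and $c:=\mu(N(P))$. Then $y\le c\le2y\le2s$. The sets $P,Y(P),Y_1,\ldots,Y_j$ are pairwise complete, so the choice of $F$ gives
\begin{equation}\label{eq:piece}
\mu(F)\ge\mu(P)+\varphi(y)>\mu(P)+128c\cdot L(\mu(F)/c).
\end{equation}

Let $\cP$ be a possibly empty family of pairwise anticomplete pieces whose union is as large as possible. Define $Z$, $R$, and $W$ as above.

\begin{clm}{\ref*{thm:key}.2}\label{clm:max}
There are no anticomplete connected sets $A,B$ with $\mu(A),\mu(B)>s$, neither contained in $\bigcup\cP$, such that no vertex of $\bigcup\cP\setminus(A\cup B)$ is complete to $A$ or to $B$.
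\end{clm}
\begin{subproof}
Suppose that there are. Let $C\subseteq F\setminus(A\cup B)$ be minimal such that $A$ and $B$ lie in different components $A'$ and $B'$ of $F\setminus C$. Then $N(A')=N(B')=C\ne\emptyset$. A vertex mixed on a connected set is mixed on one of its edges, so a vertex mixed on both $A'$ and $B'$ would be the middle of an induced $P_5$. Thus $C=Y(A')\cup Y(B')$, and by symmetry we may assume that $A'$ is a piece. By hypothesis $C$ is disjoint from $\bigcup\cP$, so each member of $\cP$ is contained in $A'$ or anticomplete to it. Replacing those contained in $A'$ by $A'$ enlarges the union, a contradiction.
\end{subproof}

\begin{clm}{\ref*{thm:key}.3}\label{clm:noanti}
The family $\cP$ is nested, and neither $R$ nor $Z$ contains an anticomplete pair $A,B$ with $\mu(A),\mu(B)>2s$.
\end{clm}
\begin{subproof}
Let $u,v\in Z$ be nonadjacent. If $P\in W(u)\setminus W(v)$ and $Q\in W(v)\setminus W(u)$, then $P\cup\{u\}$ and $Q\cup\{v\}$ contradict Claim~\ref{clm:max}. So $\cP$ is nested. Since $R$ is anticomplete to $\bigcup\cP$, the statement for $R$ also follows from Claim~\ref{clm:max}, after passing to components of $A$ and $B$.

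Now let $A,B\subseteq Z$ be nonempty and anticomplete. Choose $u\in A\cup B$ with $\abs{W(u)}$ minimum, say $u\in A$, and let $P\in W(u)$. Every $v\in B$ has $W(v)\supseteq W(u)$. Hence $B\subseteq N(P)$, and so $\mu(B)\le2s$.
\end{subproof}

By Lemma~\ref{lem:nested}, \eqref{eq:piece}, and Claim~\ref{clm:half}, we have $\mu(R)+2\mu(Z)\ge\gamma/2$. So some $X\in\{R,Z\}$ has $\mu(X)\ge\gamma/6$. By Claim~\ref{clm:noanti}, Lemma~\ref{lem:pure} applies to $X$ with $2s$ in place of $s$. Deleting the set it describes leaves $X'\subseteq X$ with $\mu(X')\ge\gamma/6-8s\ge\gamma/12$, in which the nonneighbours of each vertex have $\mu$ at most $14s<\eps\gamma/12$. Thus $X'$ is $(\eps,\mu)$-dense and $\mu(X')>s>\sigma$, a contradiction. This proves Theorem~\ref{thm:key}.
\end{proof}

\section{Graphs with no high-chromatic pure pair}\label{sec:pure}

This section proves Lemma~\ref{lem:pure}. The two induced paths used below are standard in the study of $P_5$-free graphs (see~\cite{NSS,N25}). They show that two large nonneighbourhoods are either almost disjoint or almost nested, so that their overlap graph is chordal.

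\begin{proof}[Proof of Lemma~\ref{lem:pure}]
Call a set $A$ \emph{large} if $\mu(A)>s$. We will use the following fact twice:
\begin{equation}\label{eq:three}
\text{a union of pairwise complete sets, none of them large, has $\mu$ at most $3s$.}
\end{equation}
Indeed, otherwise some of these sets have a union with $\mu$ in $(s,2s]$, and the union of the others is large too.

For each vertex $v$ let $M(v):=V(G)\setminus N[v]$ and $M[v]:=M(v)\cup\{v\}$. Let $U$ be the set of vertices $v$ with $\mu(M(v))>7s$. Define a graph $H$ on $U$ by joining distinct $u,v$ when $M[u]\cap M[v]$ is large. For distinct $u,v\in U$, write $u\to v$ if $\mu(M[u]\setminus M[v])\le3s$. This implies $uv\in E(H)$.

\begin{clm}{\ref*{lem:pure}.1}\label{clm:nonadj}
If distinct $u,v\in U$ are nonadjacent in $G$, then $u\to v$ or $v\to u$.
\end{clm}
\begin{subproof}
Otherwise, by \eqref{eq:three}, there are large anticomponents $A$ of $N(v)\setminus N(u)$ and $B$ of $N(u)\setminus N(v)$. Since $A,B$ is not a pure pair, we may assume by symmetry that some $b\in B$ is mixed on $A$. Then there are nonadjacent $a,a'\in A$ with $b$ adjacent to $a'$ and not to $a$. But now $a\text-v\text-a'\text-b\text-u$ is an induced $P_5$.
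\end{subproof}

Let $v\in U$, and let $D$ be a large module of the graph $M(v)$. Then $M(v)\setminus D$ is the union of a set complete to $D$ and a set anticomplete to $D$, so
\begin{equation}\label{eq:module}
\mu(M(v)\setminus D)\le2s.
\end{equation}
Consequently the intersection of two large modules of $M(v)$ is again a large module. So $M(v)$ has a smallest large module, which we denote by $K(v)$.

\begin{clm}{\ref*{lem:pure}.2}\label{clm:adj}
If $u,v$ are adjacent in both $G$ and $H$, then $u\to v$ and $K(u)=K(v)$.
\end{clm}
\begin{subproof}
Let $D$ be a large component of $M[u]\cap M[v]=M(u)\cap M(v)$. If $z\in M(u)$ is mixed on $D$, then $z$ is adjacent to $v$, and $u\text-v\text-z$ extends by two vertices of $D$ to an induced $P_5$. So $D$ is a module of $M(u)$, and likewise of $M(v)$. Now \eqref{eq:module} gives $\mu(M[u]\setminus M[v])\le2s+1\le3s$. Also $K(u)$ is a module of $D$, and hence of $M(v)$, so $K(v)\subseteq K(u)$. By symmetry, equality holds.
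\end{subproof}

By the two claims, every edge of $H$ can be oriented in agreement with $\to$. Let $u,v,v'\in U$ be distinct. Since $\mu(M[u])>7s$, if $u\to v$ and $u\to v'$ then $vv'\in E(H)$, and if $u\to v\to v'$ then $uv'\in E(H)$. An oriented cycle is either directed or has a vertex with two out-neighbours. So every cycle of $H$ of length at least four has a chord. By a theorem of Gavril~\cite{Gavril}, $H$ therefore has a tree-decomposition whose bags are cliques of $H$.

By Claim~\ref{clm:nonadj}, sets that are anticomplete in $H$ are complete in $G$. So any two large sets that are connected in $H$ either intersect or are joined by an edge of $H$. Hence the corresponding subtrees of the decomposition pairwise intersect, and by the Helly property some bag $Q$ meets all such sets. No component of $H\setminus Q$ is then large, so \eqref{eq:three} gives $\mu(U\setminus Q)\le3s$.

Finally, let $C$ be a component of $G[Q]$. By Claim~\ref{clm:adj}, the set $K(v)$ is the same for all $v\in C$. It is large and anticomplete to $C$, so $C$ is not large. Thus $\mu(Q)\le s$ and $\mu(U)\le4s$. This proves Lemma~\ref{lem:pure}.
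\end{proof}

\section{Colouring around a nested family}\label{sec:nested}

It remains to prove Lemma~\ref{lem:nested}. The two parameters require different arguments.

\subsection{Fractional colourings}

We take an optimal weighting of $F$ and distribute the weight of each $u\in Z$ over the members of $W(u)$. The point is to avoid those members that also have a neighbour $v$, nonadjacent to $u$, with $W(v)$ much smaller than $W(u)$. The absence of $P_5$ ensures that enough members remain.

\begin{proof}[Proof of Lemma~\ref{lem:nested} for $\mu=\chi_f$]
Let $w$ be a nonnegative weighting of $V(F)$ with total $\chi_f(F)$ in which every stable set has weight at most one. For $P\in\cP$, let $p(P)$ be the largest weight of a stable subset of $P$, and extend $p$ additively to subfamilies of $\cP$. Let $p_0:=1-p(\cP)\ge0$, and let $q(u):=p(W(u))$ for $u\in Z$.

Since $R$ and the members of $\cP$ are pairwise anticomplete, every stable subset of $R$ has weight at most $p_0$. Next, let $I\subseteq Z$ be stable and nonempty. The sets $W(v)$ with $v\in I$ form a chain; let $W(u)$ be the largest. Then $I$ is anticomplete to every member of $\cP\setminus W(u)$, so
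\begin{equation}\label{eq:stable}
w(I)\le p_0+q(u).
\end{equation}
Let $Z':=\{u\in Z:q(u)>p_0\}$. By duality, these bounds on stable sets give
\begin{equation}\label{eq:easy}
w(P)\le p(P)\chi_f(P),\qquad w(R)\le p_0\chi_f(R),\qquad w(Z\setminus Z')\le2p_0\chi_f(Z).
\end{equation}

\begin{clm}{\ref*{lem:nested}.1}\label{clm:far}
For every $u\in Z'$ there is $W'(u)\subseteq W(u)$ with $p(W'(u))\ge q(u)/2$, such that $W'(u)\cap W(v)=\emptyset$ for every nonneighbour $v\in Z$ of $u$ with $q(v)<q(u)/2$.
\end{clm}
\begin{subproof}
Let $v,v'$ be two such nonneighbours. Since $\cP$ is nested, $W(v),W(v')\subseteq W(u)$. Since $q(v)+q(v')<q(u)$, there is $P\in W(u)\setminus(W(v)\cup W(v'))$. Suppose that $W(v)$ and $W(v')$ are incomparable. Then $v,v'$ are adjacent, and there is $Q\in W(v)\setminus W(v')$. Take an induced path from $u$ to $v$ with interior in $Q$. Extend it at one end by a neighbour of $u$ in $P$, and at the other by $v'$. The result is an induced path with at least five vertices, a contradiction.

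So the sets $W(v)$ in question form a chain, and their union has $p$-value less than $q(u)/2$. Let $W'(u)$ be the complement of this union in $W(u)$.
\end{subproof}

For $P\in\cP$ let $Z_P:=\{u\in Z':P\in W'(u)\}\subseteq N(P)$. Let $I\subseteq Z_P$ be stable and nonempty, and choose $u\in I$ with $W(u)$ largest. Every $v\in I$ has $P\in W'(u)\cap W(v)$, so $q(v)\ge q(u)/2$ by Claim~\ref{clm:far}. Also $w(I)\le2q(u)$ by \eqref{eq:stable}. Hence $\sum_{v\in I}w(v)/q(v)\le4$, and duality gives
\[\sum_{v\in Z_P}\frac{w(v)}{q(v)}\le4\chi_f(N(P)).\]
Multiplying by $p(P)$ and summing over $\cP$, we obtain
\[\frac12w(Z')\le\sum_{v\in Z'}\frac{w(v)}{q(v)}\,p(W'(v))\le4\sum_{P\in\cP}p(P)\chi_f(N(P)).\]
Together with \eqref{eq:easy}, this yields
\[\chi_f(F)\le p_0\bigl(\chi_f(R)+2\chi_f(Z)\bigr)+\sum_{P\in\cP}p(P)\bigl(\chi_f(P)+8\chi_f(N(P))\bigr).\]
The right side is a convex combination, so one of the bracketed terms is at least $\chi_f(F)$. This proves Lemma~\ref{lem:nested} for $\chi_f$.
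\end{proof}

\subsection{Ordinary colourings}

Here we use the following form of the theorem of Jiang, Munagala, and Wang~\cite{JMW}, which builds on the stable lotteries of~\cite{CJMW}. The argument is theirs, and we include it for completeness. Suppose that each of $n$ \emph{voters} $i$ assigns a score $r_i(P)\ge0$ to each member $P$ of a finite set $\cP$. For $\cS\subseteq\cP$ let $r_i(\cS):=\max_{P\in\cS}r_i(P)$, where $r_i(\emptyset):=0$. We say that $i$ \emph{prefers} $P$ to $\cS$ if $r_i(P)>r_i(\cS)$.

\begin{lemma}[Jiang, Munagala, and Wang~\cite{JMW}]\label{lem:committee}
Let $c\colon\cP\to\mathbb R_{>0}$ and $b>0$. Then there is $\cS\subseteq\cP$ with $c(\cS):=\sum_{P\in\cS}c(P)\le4b$ such that, for every $P\in\cP$, at most $16nc(P)/b$ voters prefer $P$ to $\cS$.
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that $n\ge1$ and $\cP\ne\emptyset$.

\begin{clm}{\ref*{lem:committee}.1}\label{clm:lottery}
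There is a random set $\mathcal T\subseteq\cP$ with $\mathbb E\,c(\mathcal T)\le b$ such that, for every $P\in\cP$, the expected number of voters who prefer $P$ to $\mathcal T$ is at most $nc(P)/b$.
\end{clm}
\begin{subproof}
By the minimax theorem, it suffices to achieve the second condition on average over $P$, for any given probability distribution $a$ on $\cP$. Let $\beta:=\sum_Pa(P)c(P)$ and $\lambda:=b/\beta$. Put each $P$ in $\mathcal T$ independently with probability $1-e^{-\lambda a(P)}$. Then $\mathbb E\,c(\mathcal T)\le\lambda\beta=b$.

Fix a voter, list $\cP$ as $P_1,P_2,\ldots$ in nonincreasing order of score, and let $A_j:=a(P_1)+\cdots+a(P_j)$. The voter can prefer $P_j$ to $\mathcal T$ only if $\mathcal T$ contains none of $P_1,\ldots,P_j$, which has probability $e^{-\lambda A_j}$. Moreover
\[\sum_ja(P_j)e^{-\lambda A_j}\le\int_0^\infty e^{-\lambda x}\,dx=\frac\beta b.\]
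Summing over the voters gives the required average.
\end{subproof}

Say that voter $i$ is \emph{content} with a set $\cS_1$ if $\mathbb P(r_i(\mathcal T)\le r_i(\cS_1))\ge\frac18$. If $\cS_1$ has the same distribution as $\mathcal T$, then each voter fails to be content with probability less than $\frac18$. By Markov's inequality, we can therefore fix $\cS_1$ with $c(\cS_1)\le2b$ such that at most $n/4$ voters are not content.

A content voter who prefers $P$ to $\cS_1$ also prefers $P$ to $\mathcal T$ with probability at least $\frac18$. By Claim~\ref{clm:lottery}, there are at most $8nc(P)/b$ such voters. Apply the induction hypothesis to the voters who are not content, with $b/2$ in place of $b$. This gives $\cS_2$ with $c(\cS_2)\le2b$ such that at most $8nc(P)/b$ of them prefer $P$ to $\cS_2$. Then $\cS:=\cS_1\cup\cS_2$ has the required properties. This proves Lemma~\ref{lem:committee}.
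\end{proof}

We colour $Z$ in rounds. In each round the classes of an optimal colouring elect some of the sets $N(P)$. The vertices in these sets are postponed, and all other vertices keep their colours.

\begin{proof}[Proof of Lemma~\ref{lem:nested} for $\mu=\chi$]
Let $c(P):=\chi(N(P))$ for $P\in\cP$.

\begin{clm}{\ref*{lem:nested}.2}\label{clm:round}
For every nonempty $V\subseteq Z$ there is $V'\subseteq V$ with $\chi(V')\le\chi(V)/2$, and a colouring of $V\setminus V'$ with at most $\chi(V)$ colours, of which at most $128c(P)$ appear on $N(P)$ for each $P\in\cP$.
\end{clm}
\begin{subproof}
Let $I_1,\ldots,I_n$ be the classes of a colouring of $V$ with $n=\chi(V)$ colours, and put $r_i(P):=\abs{I_i\cap N(P)}$. Let $\cS$ be given by Lemma~\ref{lem:committee} with $b=n/8$, and let $V':=V\cap\bigcup_{P\in\cS}N(P)$. Then $\chi(V')\le c(\cS)\le n/2$.

Since $\cP$ is nested, for each $i$ the sets $I_i\cap N(P)$ with $P\in\cP$ form a chain. So $I_i\setminus V'$ meets $N(P)$ only if $i$ prefers $P$ to $\cS$. This happens for at most $128c(P)$ indices $i$.
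\end{subproof}

Apply Claim~\ref{clm:round} to $Z$, then to the postponed set, and so on, with new colours in each round. This colours $Z$ with at most $2\chi(Z)$ colours. Let $P\in\cP$, $c:=c(P)$, and $h:=\chi(F)$. The number of colours on $N(P)$ is at most
\[\sum_{j\ge0}\min(128c,\,2^{-j}h)\le128c\log(h/c)+256c=128c\log(4h/c),\]
because at most $\log(h/c)$ indices $j$ satisfy $2^{-j}h>128c$, and the other terms sum to at most $256c$.

Suppose that neither outcome of the lemma holds. Colour $R$ with $\chi(R)$ further colours; then $R\cup Z$ uses at most $h-1$ colours. In a palette of $h-1$ colours containing these, at least $\chi(P)$ are absent from $N(P)$, for each $P\in\cP$. As the members of $\cP$ are pairwise anticomplete, the colouring extends to all of $F$, contrary to $\chi(F)=h$. This proves Lemma~\ref{lem:nested} for $\chi$.
\end{proof}

\section{Concluding remarks}

The logarithm in Theorem~\ref{thm:p5} enters only through the number of rounds in the last proof. That proof uses nothing but nestedness, and under this assumption alone a logarithm is necessary. Indeed, in the graph $J$ of Lemma~\ref{lem:second}, the vertices of $X$ form a nested family with $\chi(N(x))=a$ and $\chi(K)\le2^ha$, yet every colouring uses at least $a(h+1)/2$ colours on some $N(x)$. Removing the logarithm by our method would thus require an integral use of the additional structure in Claim~\ref{clm:far}. We expect that the $P_5$-free class is $\chi$-dense.

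Two further questions remain. First, does the converse of Theorem~\ref{thm:forests} hold? Second, the obstructions $S$ and $T(2,1,2)$ cost only a logarithmic factor in our examples, whereas $P_6$ costs a polynomial one. Is it true that for every $P_6$-free forest $H$ and every $\eps>0$, each $H$-free graph $G$ has an $(\eps,\chi)$-dense induced subgraph with chromatic number at least $\chi(G)^{1-o(1)}$? By Theorem~\ref{thm:p6}, no other forest can have this property.

\end{document}
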